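# Sharp rates in the Smoluchowski–Kramers limit with state-dependent friction, from trace-class to space-time white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact order of the mean-square space-time error in the small-mass limit of stochastic wave equations with state-dependent friction and multiplicative noise. If $\mu$ is the mass, the root-mean-square error is of order $\mu^{1/2}$ for trace-class noise in any dimension, and of order $\mu^{1/4}$ for space-time white noise in dimension one. The friction need only be measurable and bounded above and below. We also prove convergence in $C([0,T];L^2)$, in all moments and with an algebraic rate.

## 1. Introduction

On a bounded domain $\mathcal O\subset\mathbb R^d$, with Dirichlet boundary conditions, consider
$$\mu\,\partial_t^2u_\mu+\gamma(u_\mu)\,\partial_tu_\mu=\Delta u_\mu+f(u_\mu)+\sigma(u_\mu)\dot W. \tag{1.1}$$

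### Known results

Cerrai and Xi [1] assume that $\gamma\in C^1_b$ is bounded below by a positive constant, that $f$ is Lipschitz and satisfies a one-sided growth condition, and that $\sigma$ is bounded, Lipschitz and Hilbert–Schmidt into $L^2$. We call noise with the last property *trace class*. For data in $H^1_0\times L^2$, they prove that $u_\mu\to u$ in probability in $C([0,T];H^{-\delta})\cap L^p(0,T;L^2)$, for $\delta>0$ and $p<\infty$. The limit solves
$$\partial_tu=\frac{\Delta u+f(u)}{\gamma(u)}-\frac{\gamma'(u)}{2\gamma(u)^3}\sum_i\sigma_i(u)^2+\frac{\sigma(u)}{\gamma(u)}\dot W, \tag{1.2}$$
where the $\sigma_i$ are the components of $\sigma$. Equivalently, $\partial_tg(u)=\Delta u+f(u)+\sigma(u)\dot W$, where $g'=\gamma$.

Later work on state-dependent friction treats large deviations and stationary solutions (Cerrai and Xie [2, 3]), the variational wave equation (Guelmame and Vovelle [4]) and Lévy noise [5]. Cerrai and Debussche [6] treat systems and prove convergence in probability in $C([0,T];H^s)$, $s<1$. They need smoother noise and a friction matrix that is constant in space, which excludes the local friction in (1.1). To my knowledge, none of these works gives a rate of convergence or allows space-time white noise.

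The best rates I know of for such SPDEs are due to Bréhier and Lei [7]. They assume *constant* friction and *additive* noise whose covariance commutes with $\Delta$. They prove
$$\sup_{t\le T}\big(\mathbb E\|u_\mu(t)-u(t)\|_{L^2}^q\big)^{1/q}\le C\mu^a$$
for $a<1/2$ (trace-class noise) and $a<1/4$ (white noise, $d=1$), and they also obtain weak rates. In finite dimensions, the rate $\mu^{1/2}$ and a central limit theorem are known for state-dependent friction; see Li, Xie, Yang and Zhang [8] and the references there.

### What is new

1. We prove matching upper and lower bounds for the space-time $L^2$ error, with state-dependent friction and multiplicative noise (Theorem 1).
2. The limit holds for noise that is not trace class, including space-time white noise, for which the drift in (1.2) is infinite. The friction may be discontinuous.
3. Convergence holds in $L^q(\Omega;C([0,T];L^2))$ for all $q<\infty$, with a rate (Theorem 2). This implies the convergence theorem of [1] under weaker hypotheses.
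4. In the setting of [1], the rate $\mu^{1/2-\varepsilon}$ holds uniformly on $[0,T]$, in $L^1(\mathcal O)$ for every $d$ and in $L^2(\mathcal O)$ for $d=1$ (Theorem 3).

I do not claim that the exponent in Theorem 2 is optimal; for constant friction, [7] has better fixed-time exponents. Superlinear $f$ and matrix frictions that are not Jacobians are not covered.

### Sources of the method

Writing the friction as $\partial_tg(u)$ comes from [1]. Exponentially weighted spaces and the Fourier–Laplace transform are used as in Picard [9] and, for SPDEs, Süß and Waurick [10]. Turning a strongly monotone equation into a contraction is Zarantonello's classical device. Section 5 uses a Campanato-type iteration in time. Monotonicity methods for equations like our limit equation are well established; see [11] for white noise.

## 2. Setting and results

Let $H$ be a real separable Hilbert space with norm $\|\cdot\|$ and orthonormal basis $(e_k)$. Let $Ae_k=\alpha_ke_k$ with $0<\alpha_1\le\alpha_2\le\cdots$. Write $z_k=\langle z,e_k\rangle$, and let $H^s$ have the norm $\|z\|_s^2=\sum_k\alpha_k^sz_k^2$. The main example is $H=L^2(\mathcal O)$ with $A$ the Dirichlet operator $-\Delta$.

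Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, on a filtered probability space satisfying the usual conditions. For a random variable $X$, put $\|X\|_{(q)}=(\mathbb E|X|^q)^{1/q}$.

For a Hilbert–Schmidt operator $\Sigma\in\mathcal L_2(U,H^{-1})$ and $h>0$, define
$$[\Sigma]_h^2=\|(h^{-1}+A)^{-1/2}\Sigma\|_{\mathcal L_2(U,H)}^2=\sum_k\frac{\|\Sigma^*e_k\|_U^2}{h^{-1}+\alpha_k}.$$
As $h$ decreases to $0$, $[\Sigma]_h$ decreases to $0$ and $[\Sigma]_h^2/h$ increases.

We assume throughout:

* **(H1)** The map $g:H\to H$ is $\gamma_1$-Lipschitz, and $\langle g(z)-g(\tilde z),z-\tilde z\rangle\ge\gamma_0\|z-\tilde z\|^2$ with $\gamma_0>0$.
* **(H2)** The map $f:H\to H$ is Lipschitz.
* **(H3)** The map $\sigma:H\to\mathcal L_2(U,H^{-1})$ satisfies $[\sigma(z)-\sigma(\tilde z)]_h\le\ell(h)\|z-\tilde z\|$, where $\ell(h)\to0$ as $h\to0$.

For additive noise, (H3) says only that $\sigma\in\mathcal L_2(U,H^{-1})$. This is necessary even for the linear heat equation to have an $H$-valued solution. Algebraic rates use the following condition, with $0<\theta\le1/2$.

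* **(R$_\theta$)** $[\sigma(z)]_h\le Ch^\theta(1+\|z\|)$ for all $h>0$ and $z\in H$.

**Examples of friction.** Condition (H1) holds for $g(z)(x)=\int_0^{z(x)}\gamma(x,r)\,dr$, where $\gamma$ is any Borel function with values in $[\gamma_0,\gamma_1]$. It also holds for systems whose friction matrix is the Jacobian of a Lipschitz, strongly monotone map of $\mathbb R^m$.

**Examples of noise.**

*(E1) Trace-class noise.* If $\sigma:H\to\mathcal L_2(U,H)$ is Lipschitz, then (H3) and (R$_{1/2}$) hold, because $[\Sigma]_h^2/h\uparrow\|\Sigma\|^2_{\mathcal L_2(U,H)}$ as $h\downarrow0$. This includes the noise of [1].

*(E2) Space-time white noise.* Let $\mathcal O=(0,l)$ and $U=H$. Let $\sigma(z)$ be multiplication by $b(z(\cdot))$, with $b:\mathbb R\to\mathbb R$ Lipschitz. For the operator of multiplication by $\phi\in H$,
$$[\phi]_h^2=\int_0^l\phi(x)^2\mathcal R_h(x)\,dx,\qquad \mathcal R_h(x)=\sqrt h\,\frac{\sinh(x/\sqrt h)\sinh((l-x)/\sqrt h)}{\sinh(l/\sqrt h)} .$$
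Here $\mathcal R_h$ is the diagonal of the kernel of $(h^{-1}+A)^{-1}$. We have $\mathcal R_h\le\sqrt h/2$, and $\mathcal R_h(x)/\sqrt h\to1/2$ as $h\to0$. So (H3) and (R$_{1/4}$) hold.

*(E3) Riesz noise.* Take $b(u)\dot W$, where $\dot W$ has spatial covariance $|x-x'|^{-a}$ with $0<a<\min(2,d)$. The Dirichlet resolvent kernel is dominated by the kernel $\mathcal G_h$ of $(h^{-1}-\Delta)^{-1}$ on $\mathbb R^d$. Young's inequality gives
$$[\phi]_h^2\le\|\phi\|^2\int\mathcal G_h(x)|x|^{-a}dx=Ch^{1-a/2}\|\phi\|^2.$$
So (H3) and (R$_\theta$) hold with $\theta=(2-a)/4$.

**Solutions.** Fix initial data $(u_*,v_*)\in H\times H^{-1}$ and $\mu\in[0,1]$. A *solution* is a progressively measurable $H$-valued process $u_\mu$, with $\mathbb E\int_0^T\|u_\mu\|^2dt<\infty$ for all $T$, such that almost surely, for almost every $t$,
$$\mu(u_\mu(t)-u_*)+\int_0^t\Big[g(u_\mu(s))-g(u_*)-\mu v_*+\int_0^s\big(Au_\mu-f(u_\mu)\big)dr-\int_0^s\sigma(u_\mu)\,dW\Big]ds=0 \tag{2.1}$$
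in $H^{-2}$. This is (1.1) integrated twice in time, with $\gamma(u)\partial_tu$ read as $\partial_tg(u)$. We write $u$ for the solution with $\mu=0$. The processes $u_\mu$ and $u$ of [1] satisfy (2.1), so by uniqueness they coincide with ours.

For $\beta>0$, put
$$|\phi|_\beta^2=\int_0^\infty e^{-2\beta t}\|\phi(t)\|^2dt,\qquad \Theta_h^2=\int_0^\infty e^{-2\beta t}[\sigma(u(t))]_h^2\,dt .$$

**Theorem 1 (exact order of the error).** For each $\mu\in[0,1]$ there is a unique solution. For each $q\ge2$ there is $\beta_q\geq1$ such that the following hold.

**(a)** For $\beta\ge\beta_q$, as $\mu\to0$,
$$\big\||u_\mu-u|_\beta\big\|_{(q)}\le C\|\Theta_\mu\|_{(q)}+o(\sqrt\mu)\longrightarrow0 .$$

**(b)** Suppose $\sigma(u)$ does not vanish almost everywhere on $\Omega\times(0,\infty)$. There are $c,C>0$, depending only on $\gamma_0,\gamma_1$, such that for each $\beta\ge\beta_2$ and all sufficiently small $\mu$,
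$$c\,\mathbb E\Theta_\mu^2\le\mathbb E|u_\mu-u|_\beta^2\le C\,\mathbb E\Theta_\mu^2 .$$

**(c)** Under (R$_\theta$), for every $T$,
$$\big\|\|u_\mu-u\|_{L^2(0,T;H)}\big\|_{(q)}\le C\mu^\theta .$$
In case (E1) with $\theta=\frac12$, and in case (E2) with $\theta=\frac14$, also
$$\liminf_{\mu\to0}\mu^{-2\theta}\,\mathbb E\int_0^T\|u_\mu-u\|^2dt>0,$$
unless $\sigma(u)=0$ almost everywhere on $\Omega\times(0,T)$.

**(d)** Let $\Pi_n$ be orthogonal projections of $U$ converging strongly to the identity. Let $u_\mu^n$ be the solution with $\sigma(\cdot)\Pi_n$ in place of $\sigma$. Then, in $L^q(\Omega;L^2(0,T;H))$, we have $u^n_\mu\to u_\mu$ for fixed $\mu$. Moreover $u_\mu^n\to u$ as $(\mu,n)\to(0,\infty)$ in any manner.

Part (d) explains the white-noise limit. In (E2), take $b$ bounded, take $\gamma$, $f$ and the data as in [1], and let $\Pi_n$ project onto $e_1,\dots,e_n$. Then $u_0^n$ solves (1.2) with the drift
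$$-\frac{\gamma'b^2}{2\gamma^3}(u_0^n)\sum_{i\le n}e_i^2 .$$
The sum diverges, but $u_0^n\to u$. So the small-mass limit is a renormalized solution of the quasilinear heat equation, although the wave equation contains no counterterm.

**Theorem 2 (uniform convergence in $H$).** Assume (R$_\theta$) and $(u_*,v_*)\in H^1\times H$. Let $T>0$, $2\le q<\infty$ and $0<\eta<\theta$. For all $\mu\in[0,1]$, the solution has continuous paths in $H$, and
$$\|u_\mu(t)-u_\mu(s)\|\le\Lambda_\mu(|t-s|+\mu)^\eta\quad(s,t\in[0,T]),\qquad\sup_{\mu\in[0,1]}\|\Lambda_\mu\|_{(q)}<\infty. \tag{2.2}$$
For every $\varepsilon>0$,
$$\Big\|\sup_{t\le T}\|u_\mu(t)-u(t)\|\Big\|_{(q)}\le C\mu^{\frac{2\theta^2}{1+2\theta}-\varepsilon}.$$

The exponent is $\frac14-\varepsilon$ for trace-class noise and $\frac1{12}-\varepsilon$ for white noise.

**Theorem 3 (almost optimal uniform rate).** Let $H=L^2(\mathcal O)$ and $A=-\Delta$. Let $g(z)(x)=\int_0^{z(x)}\gamma(r)\,dr$ with $\gamma:\mathbb R\to[\gamma_0,\gamma_1]$ Lipschitz. Assume (E1) and $(u_*,v_*)\in H^1\times H$. Then, for all $T,q<\infty$ and $\varepsilon>0$,
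$$\Big\|\sup_{t\le T}\|u_\mu(t)-u(t)\|_{L^1(\mathcal O)}\Big\|_{(q)}\le C\mu^{1/2-\varepsilon}.$$
If $\mathcal O$ is an interval, the same bound holds with $L^2(\mathcal O)$ in place of $L^1(\mathcal O)$. In neither statement can $1/2$ be replaced by a larger number.

## 3. A contraction that is uniform in the mass

Set
$$\kappa=\gamma_1^2/\gamma_0,\qquad \vartheta=(1-\gamma_0^2/\gamma_1^2)^{1/2}<1,\qquad B(z)=\kappa z-g(u_*+z)+g(u_*).$$
Expanding the square and using (H1) gives
$$B(0)=0,\qquad\|B(z)-B(\tilde z)\|\le\kappa\vartheta\|z-\tilde z\|. \tag{3.1}$$

We work with $y_\mu=u_\mu-u_*$. Functions of time are extended by zero to $t<0$, and $\delta_h\phi(t)=\phi(t)-\phi(t-h)$. For $p=\beta+i\tau$, write $\hat\phi(p)=\int_0^\infty e^{-pt}\phi(t)\,dt$. By Plancherel's theorem,
$$|\phi|_\beta^2=\frac1{2\pi}\sum_k\int_{\mathbb R}|\hat\phi_k(p)|^2d\tau .$$

For $\alpha>0$, define
$$D_\mu=\mu p^2+\kappa p+\alpha,\qquad m_\mu=\min(1,\mu|p|),\qquad n_\mu=\Big|\frac1{D_\mu}-\frac1{D_0}\Big|+\frac{m_\mu}{|D_0|}.$$
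Let $G_\mu(t)$ have Laplace transform $1/D_\mu$. Thus $G_0(t)=\kappa^{-1}e^{-\alpha t/\kappa}$. For $\mu>0$, $G_\mu$ solves $\mu G''+\kappa G'+\alpha G=0$ with $G(0)=0$ and $G'(0)=1/\mu$. Hence
$$\mu G_\mu'(t)^2+\alpha G_\mu(t)^2+2\kappa\int_0^tG_\mu'(s)^2ds=1/\mu. \tag{3.2}$$
These functions act diagonally on $H$, with $\alpha=\alpha_k$ on the $k$-th coordinate.

**Lemma 4.** With constants depending only on $\kappa$,
$$\Big|\frac p{D_\mu}\Big|\le\frac1\kappa,\qquad\int_{\mathbb R}\frac{d\tau}{|D_\mu|^2}\le\frac C{\beta+\alpha}\qquad(\mu\ge0). \tag{3.3}$$
For $\mu>0$,
$$|p|\,n_\mu\le Cm_\mu,\qquad\int_{\mathbb R} n_\mu^2\,d\tau\le\frac C{\mu^{-1}+\alpha},\qquad\int_{\mathbb R}\frac{\alpha^2n_\mu^2}{|p|^2}\,d\tau\le C\mu\min(1,\mu\alpha). \tag{3.4}$$

*Proof.* We have $\operatorname{Re}(D_\mu/p)=\mu\beta+\kappa+\alpha\beta/|p|^2\ge\kappa$. By residues, the integral in (3.3) equals
$$\frac{\pi}{(\kappa+2\mu\beta)(\mu\beta^2+\kappa\beta+\alpha)}.$$
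This proves (3.3).

The quantity $|p/D_\mu-p/D_0|=\mu|p|\,|p/D_\mu|\,|p/D_0|$ is at most $\mu|p|/\kappa^2$ and at most $2/\kappa$. This gives the first bound in (3.4). Since $\int m_\mu^2|p|^{-2}d\tau\le4\mu$, we get $\int n_\mu^2\,d\tau\le C\mu$. By (3.3), also $\int n_\mu^2\,d\tau\le C/\alpha$. This gives the second bound.

Finally,
$$\frac{\alpha n_\mu}{|p|}=\frac{\alpha}{|D_0|}\Big(\frac{\mu|p|}{|D_\mu|}+\frac{m_\mu}{|p|}\Big).$$
The first factor is at most $1$, and its square has integral at most $C\alpha$. The second factor is at most $C\mu$. Its square has integral at most $C\mu$, by (3.2) and the fact that $p/D_\mu$ is the transform of $G_\mu'$. The third bound follows. ∎

For a progressively measurable $\mathcal L_2(U,H^{-1})$-valued process $\Sigma$, let
$$\xi_k(p)=\int_0^\infty e^{-ps}\langle\Sigma(s)^*e_k,dW(s)\rangle_U .$$

**Lemma 5.** Let $j_k(\tau)$ be deterministic functions with $\int|j_k|^2d\tau\le C_0/(h^{-1}+\alpha_k)$. For $q\ge2$, whenever the right side is finite,
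$$\Big\|\Big(\sum_k\int|j_k\xi_k|^2d\tau\Big)^{1/2}\Big\|_{(q)}\le C_q\sqrt{C_0}\,\Big\|\Big(\int_0^\infty e^{-2\beta s}[\Sigma(s)]_h^2\,ds\Big)^{1/2}\Big\|_{(q)}.$$

*Proof.* The family $(j_k\xi_k)_k$ is a stochastic integral with values in the Hilbert space $L^2(\mathbb R;\ell^2)$. At time $s$, the squared Hilbert–Schmidt norm of its integrand is
$$e^{-2\beta s}\sum_k\|j_k\|_{L^2}^2\|\Sigma(s)^*e_k\|_U^2\le C_0e^{-2\beta s}[\Sigma(s)]_h^2.$$
Apply the Burkholder–Davis–Gundy (BDG) inequality. ∎

Let $K_\mu\phi=\partial_t(G_\mu*\phi)$. Its symbol is $p/D_\mu$, so
$$|K_\mu\phi|_\beta\le\kappa^{-1}|\phi|_\beta. \tag{3.5}$$
The operator $K_\mu$ is causal, commutes with $\delta_h$, and preserves progressive measurability.

On each coordinate, (2.1) is a linear equation with constant coefficients, forced by $B(y_\mu)$, $f(u_\mu)$ and the noise. Solving it shows that (2.1) is equivalent to $y_\mu=\Phi_\mu(y_\mu)$, where
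$$\Phi_\mu(\phi)=K_\mu B(\phi)+V_\mu(\phi)+X_\mu(\phi),$$
$$V_\mu(\phi)=\mu G_\mu v_*+G_\mu*\big(f(u_*+\phi)-Au_*\big),\qquad X_\mu(\phi)(t)=\int_0^tG_\mu(t-s)\sigma(u_*+\phi(s))\,dW(s).$$
The convolutions are defined coordinatewise. Take $\Sigma=\sigma(u_*+\phi)$ in the definition of $\xi_k$. By the stochastic Fubini theorem,
$$D_\mu\,\widehat{\Phi_\mu(\phi)}_k=p\,\widehat{B(\phi)}_k+\mu v_{*,k}+\widehat{f(u_*+\phi)}_k-\frac{\alpha_ku_{*,k}}p+\xi_k. \tag{3.6}$$

Let $\mathcal X$ be the Banach space of progressively measurable processes with $\|\phi\|_{\mathcal X}=\||\phi|_\beta\|_{(q)}<\infty$. Use (3.1), (3.5), (3.3), and Lemma 5 with $h=1/\beta$. They show that the Lipschitz constant of $\Phi_\mu$ on $\mathcal X$ is at most
$$\vartheta+\frac{\operatorname{Lip}f}{\kappa\beta}+C_q\,\ell(1/\beta).$$
Choose $\beta_q\geq1$ so that this is at most $(1+\vartheta)/2$ for all $\beta\ge\beta_q$. The choice does not depend on $\mu$.

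Lemmas 4 and 5 also give $\sup_{\mu\le1}\|\Phi_\mu(0)\|_{\mathcal X}<\infty$. For the term containing $Au_*$, use $\alpha/|pD_\mu|\le1/|p|+\alpha n_\mu/|p|$. Therefore $\Phi_\mu$ has a unique fixed point $y_\mu\in\mathcal X$, and
$$\sup_{\mu\in[0,1]}\|y_\mu\|_{\mathcal X}<\infty. \tag{3.7}$$
By causality, the contraction estimate also holds with the norm restricted to $[0,T]$. This gives uniqueness among all solutions. In particular, $y_\mu$ does not depend on $q$ or $\beta$.

Write $y=y_0=u-u_*$. The contraction property and the triangle inequality give
$$\tfrac12\|\Phi_\mu(y)-y\|_{\mathcal X}\le\|u_\mu-u\|_{\mathcal X}\le\tfrac2{1-\vartheta}\|\Phi_\mu(y)-y\|_{\mathcal X}. \tag{3.8}$$
Thus the error is comparable to a quantity involving only the limit solution.

## 4. Proof of Theorem 1

Existence and uniqueness were just proved. In the proofs of (a) and (b), the constants $c,C$ depend only on $q,\gamma_0,\gamma_1$. In particular, they do not depend on $\beta\ge\beta_q$.

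Write $V=V_0(y)$ and $X=X_0(y)$, so that
$$y=K_0B(y)+V+X. \tag{4.1}$$
Set
$$R_h=h\|f(u)\|_{\mathcal X}+h\|v_*\|_{-1}+\Big(h\sum_k\min(1,h\alpha_k)\,u_{*,k}^2\Big)^{1/2}.$$
By dominated convergence, $R_h=o(\sqrt h)$ as $h\to0$.

### Time regularity of the limit

Define the seminorm
$$N_h(\phi)^2=\frac1{2\pi}\sum_k\int m_h^2\,|\hat\phi_k|^2d\tau.$$
For $\operatorname{Re}\zeta\ge0$, the integral $\int_0^1|1-e^{-\zeta r}|^2dr$ is comparable to $\min(1,|\zeta|^2)$. Indeed, it is continuous, at most $4$, and positive for $\zeta\ne0$. Near $0$ it is asymptotic to $|\zeta|^2/3$. It is at least $|1-(1-e^{-\zeta})/\zeta|^2$, which tends to $1$ at infinity. Hence, with absolute constants,
$$N_h(\phi)^2\asymp\frac1h\int_0^h|\delta_r\phi|_\beta^2\,dr .$$

By (3.1), $|\delta_rB(y)|_\beta\le\kappa\vartheta|\delta_ry|_\beta$. Applying $\delta_r$ to (4.1) and using (3.5), we get
$$(1-\vartheta)|\delta_ry|_\beta\le|\delta_r(V+X)|_\beta\le2|\delta_ry|_\beta .$$
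Therefore, pathwise,
$$N_h(B(y))\le CN_h(y),\qquad N_h(y)\asymp N_h(V+X). \tag{4.2}$$

By (3.4), which includes the bound $n_h\le Ch$, and by Lemma 5,
$$\|N_h(V)\|_{(q)}\le CR_h,\qquad\|N_h(X)\|_{(q)}\le C\|\Theta_h\|_{(q)}. \tag{4.3}$$

### Part (a)

We have
$$\Phi_\mu(y)-y=(K_\mu-K_0)B(y)+(V_\mu(y)-V)+(X_\mu(y)-X).$$
We bound the $\mathcal X$-norm of each term.

* The first is at most $C\|N_\mu(B(y))\|_{(q)}$, by (3.4). By (4.2) and (4.3), this is at most $C(\|\Theta_\mu\|_{(q)}+R_\mu)$.
* The second is at most $CR_\mu$. Use (3.3) for $v_*$, and (3.4) for $f(u)$ and $u_*$.
* The third is at most $C\|\Theta_\mu\|_{(q)}$, by (3.4) and Lemma 5.

So (3.8) gives
$$\|u_\mu-u\|_{\mathcal X}\le C\big(\|\Theta_\mu\|_{(q)}+R_\mu\big). \tag{4.4}$$
By (H3) and (3.7), $\Theta_1\in L^q(\Omega)$. Hence $\|\Theta_\mu\|_{(q)}\to0$ by dominated convergence.

### Part (b)

Take $q=2$. Put
$$s_k=\mathbb E\int_0^\infty e^{-2\beta t}\|\sigma(u)^*e_k\|_U^2\,dt=\mathbb E|\xi_k(p)|^2,\qquad\rho(h)=\mathbb E\Theta_h^2=\sum_k\frac{s_k}{h^{-1}+\alpha_k}.$$
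The function $\rho(h)/h$ is nonincreasing, and $\rho(1)>0$ by assumption. Hence $R_h^2=o(\rho(h))$. The upper bound now follows from (4.4).

For the lower bound, let $h\le1/\beta$ and $\tau\ge h^{-1}+\alpha_k$. Then $m_h=1$ and $|D_0|\le(2\kappa+1)\tau$. Integrating over these $\tau$ gives $\mathbb EN_h(X)^2\ge c\rho(h)$. Together with (4.2) and (4.3), this shows that for all small $h$,
$$c_1\rho(h)\le\mathbb EN_h(y)^2\le C\rho(h). \tag{4.5}$$

Fix $\varepsilon\in(0,1)$. We split the pairs $(k,\tau)$ in the definition of $\mathbb EN_\mu(y)^2$ into three regions.

*Region I: $\mu|p|\le\varepsilon$.* Here $m_\mu=\varepsilon m_{\mu/\varepsilon}$. By (4.5), for small $\mu$ the contribution is at most
$$C\varepsilon^2\rho(\mu/\varepsilon)\le C\varepsilon\rho(\mu).$$

*Region II: $\varepsilon/\mu<|p|\le\varepsilon\alpha_k$.* Since $|D_0|\ge\alpha_k$, equation (4.1) gives
$$|\hat y_k|\le\varepsilon|\widehat{B(y)}_k|+|\hat V_k|+|\xi_k|/\alpha_k .$$
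For fixed $k$, the region has $\tau$-measure at most $2\varepsilon\alpha_k$, and $m_\mu^2\le\min(1,\mu\alpha_k)$ on it. Its contribution is therefore at most
$$C\varepsilon^2\rho(\mu)+CR_\mu^2+C\varepsilon\sum_ks_k\min(\alpha_k^{-1},\mu)\le C\varepsilon\rho(\mu)+CR_\mu^2.$$

*Region III: $|p|>\varepsilon/\mu$ and $|p|>\varepsilon\alpha_k$.* Here $|D_\mu|\le(1+\kappa/\varepsilon+\varepsilon^{-2})\mu|p|^2$. By (3.6), $D_\mu\widehat{\Phi_\mu(y)}_k=D_0\hat y_k+\mu v_{*,k}$. Thus
$$\frac{\mu p^2}{D_\mu}\,\hat y_k=\hat y_k-\widehat{\Phi_\mu(y)}_k+\frac{\mu v_{*,k}}{D_\mu}.$$
By (3.8) and (3.3), the contribution is at most $C_\varepsilon(\|u_\mu-u\|_{\mathcal X}^2+R_\mu^2)$.

Adding the three contributions and using (4.5), we obtain
$$c_1\rho(\mu)\le C\varepsilon\rho(\mu)+C_\varepsilon\|u_\mu-u\|_{\mathcal X}^2+o(\rho(\mu)).$$
Choose $\varepsilon$ with $C\varepsilon\le c_1/2$. This proves (b).

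### Part (c)

Under (R$_\theta$), (3.7) gives $\|\Theta_\mu\|_{(q)}\le C\mu^\theta$. So the upper bound follows from (4.4).

For the lower bound, choose $S<T$ such that $\sigma(u)$ does not vanish almost everywhere on $\Omega\times(0,S)$. By Fatou's lemma and the limits stated in (E1) and (E2),
$$a:=\liminf_{\mu\to0}\mu^{-2\theta}\,\mathbb E\int_0^S[\sigma(u)]_\mu^2\,dt>0.$$
Let $w=u_\mu-u$. For $\beta\ge\beta_2$,
$$\int_0^T\|w\|^2dt\ge|w|_\beta^2-e^{-2(\beta-\beta_2)T}|w|_{\beta_2}^2 .$$
By (b), it follows that
$$\liminf_{\mu\to0}\mu^{-2\theta}\,\mathbb E\int_0^T\|w\|^2dt\ge c\,a\,e^{-2\beta S}-C'e^{-2(\beta-\beta_2)T},$$
with $c$ and $C'$ independent of $\beta$. Since $S<T$, the right side is positive for large $\beta$.

### Part (d)

The coefficient $\sigma(\cdot)\Pi_n$ satisfies (H3) with the same $\ell$. So the corresponding map $\Phi_\mu^n$ has the same contraction bound. For fixed $\phi\in\mathcal X$, Lemma 5 and dominated convergence give
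$$\sup_{\mu\in[0,1]}\|\Phi^n_\mu(\phi)-\Phi_\mu(\phi)\|_{\mathcal X}\le C\Big\|\Big(\int_0^\infty e^{-2\beta t}[\sigma(u_*+\phi)(I-\Pi_n)]_{1/\beta}^2\,dt\Big)^{1/2}\Big\|_{(q)}\to0 .$$
Also $\|u^n_\mu-u_*-\phi\|_{\mathcal X}\le C\|\Phi_\mu^n(\phi)-\phi\|_{\mathcal X}$. Take $\phi=y_\mu$ for the first claim. Take $\phi=y$ and use (a) and (3.8) for the second. ∎

## 5. Proof of Theorem 2

The main step is deterministic. It says that the nonlinear equation preserves Hölder regularity on time scales above $\mu$.

**Proposition 6.** Let $\mu>0$ and $0<\eta<1/2$. Let $Z:[0,T]\to H$ be $\eta$-Hölder with constant $L$, with $Z(0)=0$. Suppose $z\in L^2(0,T;H)$ satisfies $z=K_\mu B(z)+Z$. Then $z$ is continuous, $z(0)=0$, and
$$\|z(t)-z(s)\|\le CL(|t-s|+\mu)^\eta,$$
where $C$ depends only on $\kappa,\vartheta,\eta$.

*Proof.* All times lie in $(-\infty,T]$. Let $\Xi=G_\mu*B(z)$. By (3.2), $\Xi$ is continuous in $H^1$ and continuously differentiable in $H$. It solves $\mu\Xi''+\kappa\Xi'+A\Xi=B(z)$ with zero data. Put $\psi=\Xi'=z-Z$. It suffices to prove the estimate for $\psi$.

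For $h\ge\mu$, define
$$\Psi_h(t)=\frac1h\int_{t-h}^t\psi(s)\,ds=\frac{\delta_h\Xi(t)}h,\qquad\mathcal E_h=\mu\|\Psi_h'\|^2+\|\Psi_h\|_1^2,\qquad Q=\sup_{h\ge\mu}\sup_{t\le T}h^{1-2\eta}\mathcal E_h(t).$$
The number $Q$ is finite, since $h^2\mathcal E_h(t)$ is bounded in $h$ and $t$. We show that $Q\le CL^2$. The integrations by parts below are done on each coordinate and then summed.

*Step 1: an energy inequality.* We have $\Psi_h'=\delta_h\psi/h$ and
$$\mu\Psi_h''+A\Psi_h=J_h:=h^{-1}\delta_hB(z)-\kappa\Psi_h'.$$
By (3.1), $\|h^{-1}\delta_hB(z)\|\le\kappa\vartheta(\|\Psi_h'\|+Lh^{\eta-1})$. Since $\vartheta<1$,
$$\|J_h\|\le C(\|\Psi_h'\|+Lh^{\eta-1}),\qquad \mathcal E_h'=2\langle J_h,\Psi_h'\rangle\le-c\|\Psi_h'\|^2+CL^2h^{2\eta-2}.$$
Consequently, for $s\le t$,
$$\mathcal E_h(t)+c\int_s^t\big(\|\Psi_h'\|^2+\|J_h\|^2\big)\le\mathcal E_h(s)+CL^2h^{2\eta-2}(t-s). \tag{5.1}$$

*Step 2: comparison of two scales.* Fix $h\ge\mu$, $t\le T$ and an integer $n\ge2$. Constants in this step do not depend on $n$. Put $Q_n=Q+nL^2$. Let $h\le r\le nh$, and let $I'$ be any interval of length $nh$. By (5.1),
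$$\int_{I'}\big(\|\Psi_r'\|^2+\|J_r\|^2\big)\le CQ_nr^{2\eta-1},\qquad\text{and hence}\qquad\int_{I'}\|\delta_r\psi\|^2\le CQ_n(nh)^{2\eta+1}. \tag{5.2}$$

Let $I=[t-nh,t]$ and
$$\phi=\Psi_h-\Psi_{nh}=\frac1n\sum_{j=1}^{n-1}\delta_{jh}\Psi_h .$$
Each $\delta_{jh}\Psi_h$ is an average of delayed copies of $\delta_{jh}\psi$. So (5.2) gives
$$\int_I\|\phi\|^2\le CQ_n(nh)^{2\eta+1},\qquad\int_I\big(\|\phi'\|^2+\|J_h-J_{nh}\|^2\big)\le CQ_nh^{2\eta-1}.$$

Let $\chi$ be the symmetric tent function of height $1$ on $I$. Then $\int\chi=nh/2$ and $\mu|\chi'|\le1$. Test the equation $\mu\phi''+A\phi=J_h-J_{nh}$ with $\chi\phi$. By Cauchy–Schwarz and $\mu\le h$,
$$\int_I\chi\big(\mu\|\phi'\|^2+\|\phi\|_1^2\big)=\int_I\Big(\chi\langle J_h-J_{nh},\phi\rangle+2\mu\chi\|\phi'\|^2+\mu\chi'\langle\phi',\phi\rangle\Big)\le CQ_nn^{\eta+1/2}h^{2\eta}.$$
Hence, at some $s\in I$,
$$\mu\|\phi'(s)\|^2+\|\phi(s)\|_1^2\le CQ_nn^{\eta-1/2}h^{2\eta-1}.$$
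Also $\mathcal E_{nh}(s)\le Q(nh)^{2\eta-1}\le Qn^{\eta-1/2}h^{2\eta-1}$. Since $\Psi_h=\phi+\Psi_{nh}$, we get $\mathcal E_h(s)\le CQ_nn^{\eta-1/2}h^{2\eta-1}$.

Apply (5.1) from $s$ to $t$ and take the supremum over $h$ and $t$. This gives
$$Q\le Cn^{\eta-1/2}Q+CnL^2 .$$
Since $\eta<1/2$, we may fix $n$ with $Cn^{\eta-1/2}\le1/2$. Thus $Q\le CL^2$.

*Step 3: pointwise bounds.* For $\mu\le h\le2\mu$,
$$\|\delta_h\psi(t)\|^2\le h^2\mathcal E_h(t)/\mu\le CL^2\mu^{2\eta}.$$
For $0\le r\le\mu$, we have $\delta_r\psi(t)=\delta_{r+\mu}\psi(t)-\delta_\mu\psi(t-r)$. Therefore $\sup_t\|\psi-\Psi_\mu\|\le CL\mu^\eta$.

By (5.1) and Cauchy–Schwarz, for $h\ge\mu$,
$$\int_{t-h}^t\|\Psi_h'\|\le CLh^\eta. \tag{5.3}$$
Since $\Psi_h-\Psi_{2h}=\frac12\delta_h\Psi_h$, summing a geometric series gives $\sup_t\|\psi-\Psi_h\|\le CLh^\eta$ for $h=2^j\mu$, $j\ge0$. Take the least such $h$ with $h\ge|t-s|$, and use (5.3) once more. This gives
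$$\|\psi(t)-\psi(s)\|\le CLh^\eta\le CL(|t-s|+\mu)^\eta.\qquad∎$$

To apply Proposition 6, we need kernel bounds that are uniform in $\mu$.

**Lemma 7.** For all $\mu,\alpha,t>0$, with $C$ depending only on $\kappa$,
$$|G_\mu(t)|\le C,\qquad\alpha G_\mu(t)^2\le C/t,\qquad|G_\mu'(t)|\le C/t .$$

*Proof.* Write $G_\mu(t)=\kappa^{-1}F(\kappa t/\mu)$ and $\lambda=\mu\alpha/\kappa^2$. Then $F''+F'+\lambda F=0$, $F(0)=0$ and $F'(0)=1$. We need $|F|\le C$, $\lambda F(s)^2\le C/s$ and $|F'(s)|\le C/s$.

If $\lambda\le1/8$, then $F(s)=(e^{-r_1s}-e^{-r_2s})/(r_2-r_1)$, where $r_1\ge\lambda$ and $r_2-r_1\ge2^{-1/2}$. The three bounds follow from $re^{-rs}\le1/s$.

If $\lambda\ge1/8$, set $\mathcal L=F'^2+FF'+(\lambda+\frac12)F^2$. Then $\mathcal L\asymp F'^2+\lambda F^2=-\mathcal L'$, with absolute constants. So $F'^2+\lambda F^2\le Ce^{-cs}$, and the bounds follow again. ∎

**Proof of Theorem 2.** Fix $\eta'\in(\eta,\theta)$. We may assume that $q$ is so large that $1/q<\min(\theta-\eta',\eta'-\eta)$.

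First let $\mu>0$, and now write $V=V_\mu(y_\mu)$ and $X=X_\mu(y_\mu)$. The function $u_*+V$ solves the linear wave equation with friction $\kappa$, force $f(u_\mu)$ and data $(u_*,v_*)$. Its energy inequality gives
$$\kappa\int_0^T\|V'\|^2dt\le\|u_*\|_1^2+\mu\|v_*\|^2+\kappa^{-1}\int_0^T\|f(u_\mu)\|^2dt. \tag{5.4}$$
This controls the $\frac12$-Hölder constant of $V$.

By Lemma 7, for $r,h>0$,
$$|G_\mu(r+h)-G_\mu(r)|^2\le\frac Cr\min(r,h,\alpha^{-1}),\qquad G_\mu(r)^2\le\frac Cr\min(r,\alpha^{-1}).$$
By (R$_\theta$), it follows that
$$\|(G_\mu(r+h)-G_\mu(r))\sigma(z)\|^2_{\mathcal L_2(U,H)}+\mathbf 1_{r\le h}\|G_\mu(r)\sigma(z)\|^2_{\mathcal L_2(U,H)}\le Ch^{2\eta'}r^{2(\theta-\eta')-1}(1+\|z\|)^2 .$$
Since $\theta-\eta'>1/q$, the power of $r$ lies in $L^{q/(q-2)}(0,T)$. The BDG and Hölder inequalities give
$$\mathbb E\|X(t+h)-X(t)\|^q\le Ch^{q\eta'}\Big(1+\mathbb E\int_0^T\|u_\mu\|^qds\Big). \tag{5.5}$$

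The right side is finite for each fixed $\mu>0$. Indeed, (3.2) gives $|G_\mu'|\le1/\mu$ and $\alpha G_\mu^2\le1/\mu$. With (3.7), (5.4) and BDG, these bound the $q$-th moments of $K_\mu B(y_\mu)(t)$, $V(t)$ and $X(t)$, uniformly in $t\le T$.

Let $L_\mu$ be the $\eta$-Hölder constant of $V+X$ on $[0,T]$. By (5.4), (5.5) and Kolmogorov's continuity theorem,
$$\mathbb EL_\mu^q\le C\Big(1+\mathbb E\int_0^T\|u_\mu\|^qdt\Big)<\infty,$$
with $C$ independent of $\mu$. Proposition 6 gives the pathwise bound in (2.2) with $\Lambda_\mu=CL_\mu$. In particular, $\sup_{t\le T}\|u_\mu\|\le C(1+L_\mu)$. By Young's inequality,
$$\mathbb EL_\mu^q\le C+C\,\mathbb E\Big[(1+L_\mu)^{q-2}\int_0^T\|u_\mu\|^2dt\Big]\le C+\tfrac12\mathbb EL_\mu^q+C\,\mathbb E\Big(\int_0^T\|u_\mu\|^2dt\Big)^{q/2}.$$
By (3.7), $\sup_{0<\mu\le1}\mathbb EL_\mu^q<\infty$.

For $\mu=0$, use Theorem 1 to choose $\mu_j\to0$ with $u_{\mu_j}\to u$ almost everywhere on $\Omega\times(0,T)$. Put $\Lambda_0=\liminf_j\Lambda_{\mu_j}$, which lies in $L^q(\Omega)$ by Fatou's lemma. Passing to the limit in (2.2) shows that $u$ has an $\eta$-Hölder representative with constant $\Lambda_0$ and $u(0)=u_*$. This proves (2.2) for all $\mu\in[0,1]$.

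Finally, let $w=u_\mu-u$ and $h\ge\mu$. Comparing $w(t)$ with its average over $[t-h,t]$ gives
$$\sup_{t\le T}\|w(t)\|\le h^{-1/2}\|w\|_{L^2(0,T;H)}+C(\Lambda_\mu+\Lambda_0)h^\eta .$$
Take $h=\mu^{2\theta/(1+2\theta)}$, apply Theorem 1(c), and choose $\eta$ close to $\theta$. ∎

## 6. Proof of Theorem 3

We average the error equation over time intervals of length $\mu$ and freeze its coefficient.

Fix $\eta\in(5/12,1/2)$ and put $\Lambda=1+\Lambda_\mu+\Lambda_0$. By Theorem 2, every moment of $\Lambda$ is bounded uniformly in $\mu$. In this section, set $u_\mu=u=u_*$ at negative times. Define
$$w=u_\mu-u,\qquad Y(t)=\int_0^tw\,ds,\qquad a(t)=\int_0^1\gamma\big(\lambda u_\mu(t)+(1-\lambda)u(t)\big)\,d\lambda .$$
Then $g(u_\mu)-g(u)=aw$ and $\gamma_0\le a\le\gamma_1$. Since $\gamma$ is Lipschitz,
$$\|a(t)-a(s)\|\le C\Lambda(|t-s|+\mu)^\eta. \tag{6.1}$$

For $t\ge0$, let
$$M(t)=\mu v_*+\int_0^t\big(f(u_\mu)-f(u)\big)ds+\int_0^t\big(\sigma(u_\mu)-\sigma(u)\big)dW.$$
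By (E1), BDG and Theorem 1(c), for every $q<\infty$,
$$\Big\|\sup_{t\le T}\|M(t)\|+\|w\|_{L^2(0,T;H)}\Big\|_{(q)}\le C\sqrt\mu. \tag{6.2}$$

We now argue pathwise. Write $\bar\phi(t)=\mu^{-1}\int_{t-\mu}^t\phi\,ds$. Subtract the equations (2.1) for $u_\mu$ and $u$, and apply $\mu^{-1}\delta_\mu$. The result is
$$\delta_\mu y_\mu+\overline{aw}+A\bar Y=\bar M .$$
In particular, $A\bar Y$ is continuous in $H$. Fix $t_0\in[0,T]$ and put $a_0=a(t_0)$. Since $\bar Y'=\bar w$,
$$a_0\bar Y'+A\bar Y=E_1+E_2,\qquad E_1=\bar M-\delta_\mu y_\mu,\qquad E_2=\overline{(a_0-a)w}. \tag{6.3}$$

Let $P_t=\exp(-ta_0^{-1}A)$. This is the symmetric sub-Markovian semigroup on $L^2(\mathcal O,a_0\,dx)$ associated with the Dirichlet form $\int|\nabla\phi|^2dx$ on $H_0^1$.

We use Stein's theorem [12, Chapter III, Theorem 1], [13, Theorem 1.4.2]: for $1<r<\infty$, a symmetric sub-Markovian semigroup extends to an analytic contraction semigroup on $L^r$, in a sector depending only on $r$. The weighted and unweighted norms are equivalent, so
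$$\|P_t\|_{L^r\to L^r}+t\|\partial_tP_t\|_{L^r\to L^r}\le C(r,\gamma_0,\gamma_1).$$
Put $P_t=0$ for $t<0$, and $\mathcal K(t)=\mu^{-1}(P_t-P_{t-\mu})a_0^{-1}$. Then
$$\|\mathcal K(t)\|_{L^r\to L^r}\le\frac C{t+\mu}\qquad(t\ge0). \tag{6.4}$$

Duhamel's formula for (6.3) gives
$$\mu^{-1}\delta_\mu\bar Y(t_0)=\int_0^{t_0}\mathcal K(t_0-s)\big(E_1(s)+E_2(s)\big)ds .$$
The left side is a weighted average of $w$ over $[t_0-2\mu,t_0]$. By (2.2), it differs from $w(t_0)$ by at most $C\Lambda\mu^\eta$ in $H$. Bounding the $E_1$ term by (6.4) with $r=2$, we obtain
$$\Big\|w(t_0)-\int_0^{t_0}\mathcal K(t_0-s)E_2(s)\,ds\Big\|\le\Gamma:=C\log(2+T/\mu)\Big(\Lambda\mu^\eta+\sup_{t\le T}\|M(t)\|\Big). \tag{6.5}$$
By (6.2), $\|\Gamma\|_{(q)}\le C\mu^\eta\log(2+T/\mu)$.

It remains to estimate $E_2$. Let $1\le r<2$ and $\nu=2/r-1$. By Hölder's inequality and the boundedness of $a$,
$$\|(a_0-a)w\|_{L^r}\le\|a_0-a\|_{L^{2/\nu}}\|w\|\le C\|a_0-a\|^\nu\|w\|.$$
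Let $\zeta(s)=\mu^{-1}\int_{s-\mu}^s\|w\|$. Then $\|\zeta\|_{L^p(0,T)}\le\|w\|_{L^p(0,T;H)}$ for all $p\ge1$. By (6.1),
$$\|E_2(s)\|_{L^r}\le C\Lambda\,(t_0-s+\mu)^{\nu\eta}\,\zeta(s)\qquad(0\le s\le t_0). \tag{6.6}$$

*Any dimension.* Take $r\in(1,2)$. By (6.4)–(6.6) and Cauchy–Schwarz,
$$\sup_{t_0\le T}\|w(t_0)\|_{L^1}\le C\Gamma+C\Lambda\,\mu^{\nu\eta-1/2}\|w\|_{L^2(0,T;H)} .$$
By (6.2), the right side is $O(\mu^{\nu\eta})$ in every $L^q(\Omega)$. Choose $r$ close to $1$ and $\eta$ close to $1/2$.

*Dimension one.* The inequality $\|\phi\|_{L^\infty}^2\le2\|\phi\|\|\partial_x\phi\|$ and the spectral theorem give $\|P_t\|_{L^2\to L^\infty}\le Ct^{-1/4}$. By symmetry, $\|P_t\|_{L^1\to L^2}\le Ct^{-1/4}$. By the semigroup property, $\|\partial_tP_t\|_{L^1\to L^2}\le Ct^{-5/4}$. Considering $t\le2\mu$ and $t>2\mu$ separately, we find
$$(t+\mu)^\eta\|\mathcal K(t)\|_{L^1\to L^2}\le C\big(t^{\eta-5/4}+|t-\mu|^{\eta-5/4}\big).$$
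Since $\eta>5/12$, the right side is bounded in $L^{6/5}(0,T)$, uniformly in $\mu$.

Let $S=\sup_{t\le T}\|w(t)\|$, which is finite by Theorem 2. By (6.5) and (6.6) with $r=1$,
$$S\le\Gamma+C\Lambda\|w\|_{L^6(0,T;H)}\le\Gamma+C\Lambda\,S^{2/3}\|w\|_{L^2(0,T;H)}^{1/3}.$$
Young's inequality gives $S\le2\Gamma+C\Lambda^3\|w\|_{L^2(0,T;H)}$. The claim follows from (6.2), on choosing $\eta$ close to $1/2$.

*Optimality.* Take $\gamma=1$, $f=0$, zero data, $U=\mathbb R$ and $\sigma\equiv e_1$. Then $u_\mu(t)-u(t)$ is a multiple of $e_1$, so its $L^1$ and $L^2$ norms are proportional. The lower bound in Theorem 1(c) excludes every exponent above $1/2$. ∎
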